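\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{dfn}{Definition}[section]
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{prop}[dfn]{Proposition}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{cor}[dfn]{Corollary}
\newtheorem{rem}[dfn]{Remark}
\newtheorem{ass}[dfn]{Assumption}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\bx}{{\bf x}}
\newcommand{\by}{{\bf y}}
\newcommand{\tm}{t_{\max}}
\newcommand{\Lip}{\operatorname{Lip}}

\begin{document}

\title{Blow-up rates for ODEs with general dynamics at infinity:\\
a sharp type-I criterion and the realization of every rate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study blow-up rates of asymptotically quasi-homogeneous ODEs through the flow at infinity.
A divergent solution is a type-I blow-up if and only if one explicit function has positive mean for every invariant measure on its limit set.
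In particular, every solution converging to a normally hyperbolic invariant manifold at infinity is of type I, with no spectral, non-resonance or ergodicity assumption.
If instead the mean has opposite signs on two homoclinically related periodic orbits, then a single ODE realizes every rate compatible with an elementary Lipschitz bound.
This happens for an open set of quadratic systems.
On hyperbolic sets we also determine the typical deviation from the type-I rate.
It is an intermittent power of a logarithm, and for attractors it occurs on a set of initial points of positive Lebesgue measure.
Together these results answer a question of Matsue.
\end{abstract}

\section{Introduction}

Once a solution of a differential equation is known to blow up, the next task is to find out how fast it grows.
For asymptotically quasi-homogeneous ODEs $\by'=f(\by)$ of order $k+1$, Matsue and his coauthors treat this as a problem on {\em dynamics at infinity} \cite{Mat2018,Mat2019,MT2020,asym2}.
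The phase space is embedded into a manifold whose boundary, the {\em horizon}, represents infinity, and a new time $\tau$ is chosen so that the flow extends to the boundary.
Scaling suggests that the weighted norm $p(\by(t))$ should be comparable to $(\tm-t)^{-1/k}$.
We call a blow-up {\em type-I} if this is so, and {\em type-II} otherwise.
Hyperbolic equilibria and periodic orbits on the horizon give type-I blow-up \cite{Mat2018}, and nonhyperbolic ones can give other rates \cite{Mat2019}.

More complicated dynamics at infinity is treated in \cite{MatNH}.
Its main result, Theorem 4.1, has two hypotheses:
\begin{itemize}
\item[(S)] the solution shadows a trajectory on the horizon exponentially fast in $\tau$;
\item[(E)] its distance from the horizon is $e^{-\lambda\tau+o(\tau)}$ for some $\lambda>0$.
\end{itemize}
The conclusion is $p(\by(t))\sim C_0\,(\tm-t)^{-1/k}$, with an undetermined factor $C_0=(\tm-t)^{o(1)}$.
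For normally hyperbolic invariant manifolds (NHIMs), (E) is verified there assuming $C^4$ smoothness, a non-resonance condition and discrete dichotomy spectrum.
The paper closes by asking whether the rate is still uniquely determined when the base set in the NHIM has several ergodic measures, or when (E) fails.
The later papers \cite{MatNA,Mat2026} concern equilibria of nonautonomous systems and periodic orbits.
For exactly homogeneous fields, Drivas and Mailybaev \cite{DM} showed that the sign of the time average of the radial velocity decides whether a singularity is reached, and derived the scaling exponent when this average exists.

Our results are stated in terms of the logarithmic radial velocity $G$, defined in (\ref{g}).
\begin{itemize}
\item {\em A necessary and sufficient condition} (Theorem \ref{thm-general}).
A divergent solution is a type-I blow-up if and only if $\int G\,d\mu>0$ for every invariant measure $\mu$ on its limit set.
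Neither (S) nor (E) is assumed.
The same theorem obtains the exponent $1/k$ from (E) alone, and identifies $C_0$ under (S) alone.
It follows that NHIMs {\em always} give type-I blow-up (Corollary \ref{cor-NH}).
\item {\em All rates in one equation} (Theorem \ref{thm-all}).
For every divergent solution, $p(\by(t))^{-k}$ is asymptotic to a Lipschitz function of $t$.
If $G$ has means of opposite signs on two homoclinically related periodic orbits, then up to bounded factors there is no other restriction on the rate.
\item {\em The typical rate} (Theorem \ref{thm-typical}).
Suppose that $G$ has positive mean for an equilibrium state on a hyperbolic set, and negative mean for some other invariant measure.
Then typically $C_0$ is unbounded, with peaks of size $|\ln(\tm-t)|^{1/\theta_*+o(1)}$, where $\theta_*$ is a zero of a pressure function.
\end{itemize}
Thus the answer to the question in \cite{MatNH} is yes for NHIMs, whatever their invariant measures are.
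In general it is no when (E) fails, even if (S) holds (Section \ref{sec-quad}).

Several of our tools have been used for other purposes.
Extreme means over invariant measures govern the transverse stability of invariant submanifolds \cite{ABS} and the asymptotic stability of homogeneous fields \cite{SLL}.
Our scaling function $Z$ appears for periodic orbits in \cite{Mat2026}.
Steering a neutral variable by switching between two periodic orbits is the method of Gelfreich and Turaev \cite{GT} and of Br\"annstr\"om and Gelfreich \cite{BG} for slow-fast Hamiltonian systems, and is close to the flip-flops of \cite{BBD}.
Here we must also control the physical time $t$, which becomes singular in the limit, over infinitely many switches.
The number $\theta_*$ is the Loynes exponent of Keller \cite{Kel} and of Walkden and Withers \cite{WW}, and the law for the peaks is modelled on that for maximal segment sums of Markov chains \cite{KD}.
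Arbitrarily fast growth in one polynomial differential equation is known from the universal equation of Bournez and Pouly \cite{BoPo}.
Theorem \ref{thm-all} differs in that it classifies the rates of the norm of the whole solution, under an open hypothesis.

\par\bigskip
Sections \ref{sec-pre1} and \ref{sec-pre2} contain the background from ergodic theory and on dynamics at infinity.
Section \ref{sec-typeI} proves the type-I criterion and applies it to NHIMs and to nonautonomous systems.
Prescribed rates are constructed in Section \ref{sec-all}, and typical rates are computed in Section \ref{sec-typical}.
Section \ref{sec-ex} gives polynomial examples.
A lemma on transition maps is proved in Appendix \ref{sec-app}.

\section{Preliminaries 1: invariant measures and hyperbolic sets}
\label{sec-pre1}

We write $A\asymp B$ if $A/B$ lies between two positive constants, and $A\sim B$ if $A/B\to1$.
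The letters $C,c_1$ denote positive constants which may change from line to line.

Let $\varphi^\tau$ be a continuous semiflow on a compact metric space $Y$, and let $G:Y\to\R$ be continuous.
Put
\[
\lambda_-(Y)=\min_\mu\int G\,d\mu,\qquad \lambda_+(Y)=\max_\mu\int G\,d\mu,
\]
where $\mu$ ranges over the invariant probability measures.

\begin{lem}[Uniform averages, cf. \cite{Sch,SS}]
\label{lem-unif}
For each $\epsilon>0$ there is $C$ such that, for all $\bx\in Y$ and $\tau\ge0$,
\[
(\lambda_-(Y)-\epsilon)\tau-C\le\int_0^\tau G(\varphi^{\tau'}\bx)\,d\tau'\le(\lambda_+(Y)+\epsilon)\tau+C .
\]
If $Y$ is the closure of a forward orbit with $\omega$-limit set $\Omega$, then $\lambda_\pm(Y)=\lambda_\pm(\Omega)$.
\end{lem}

\begin{proof}
If the lower bound fails, there are orbit segments of lengths tending to infinity on which the mean of $G$ is below $\lambda_-(Y)-\epsilon$.
A weak limit of their empirical measures is invariant and contradicts the definition of $\lambda_-(Y)$.
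The upper bound is symmetric.
In the last statement all recurrent points of $Y$ lie in $\Omega$, so every invariant measure is carried by $\Omega$.
\end{proof}

A {\em basic set} of a smooth flow is a compact, transitive, locally maximal hyperbolic set which contains no equilibria and has dense periodic orbits.
We write $P(\chi)$ for the pressure of a function $\chi$ on such a set.
For a subshift $(\Sigma,\sigma)$ we write $P_\sigma$ for the pressure and $S_ju=\sum_{i<j}u\circ\sigma^i$.
A {\em $j$-cylinder} is obtained by fixing the coordinates $0,\dots,j-1$.

\begin{prop}[Symbolic dynamics, \cite{BR,Bow,PP}]
\label{prop-symb}
Let $K$ be a basic set of a $C^2$ flow, not a single periodic orbit.
There are a mixing subshift of finite type $(\Sigma,\sigma)$ and H\"older maps $r:\Sigma\to(0,\infty)$, $\pi:\Sigma\to K$ with $\pi(\sigma\omega)=\varphi^{r(\omega)}\pi(\omega)$, such that the following hold.
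\begin{enumerate}
\item For H\"older $\chi$ on $K$, put $\hat\chi(\omega)=\int_0^{r(\omega)}\chi(\varphi^\tau\pi\omega)\,d\tau$.
Then $P(\chi)$ is the zero of the strictly decreasing function $a\mapsto P_\sigma(\hat\chi-ar)$.
The unique equilibrium state of $\chi$ is the image under $(\omega,\tau)\mapsto\varphi^\tau\pi\omega$ of the normalization of $\nu\times d\tau$ on $\{0\le\tau<r(\omega)\}$, where $\nu$ is the Gibbs measure of $\hat\chi-P(\chi)r$.
\item The Gibbs measure $\nu$ of a H\"older function $u$ on $\Sigma$ is ergodic, and $\nu(I)\asymp\exp(S_ju(\omega)-jP_\sigma(u))$ uniformly over $j$, $j$-cylinders $I$ and $\omega\in I$.
The oscillation of $S_ju$ on $j$-cylinders is uniformly bounded.
For H\"older $u'$, the convex function $\theta\mapsto P_\sigma(u+\theta u')$ has derivative $\int u'd\nu$ at $0$.
\end{enumerate}
\end{prop}

By (2) and mixing, there are $l\in\mathbb{N}$ and $c_0>0$ such that
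\begin{equation}
\label{quasi-ind}
\nu(I\cap\sigma^{-(j+l)}I')\ge c_0\,\nu(I)\nu(I')
\end{equation}
for every $j$-cylinder $I$ and every cylinder $I'$.
If $K$ is an attractor, its SRB measure is the equilibrium state of a H\"older function, and its conditional measures on weak unstable manifolds are absolutely continuous \cite{BR,You}.

\section{Preliminaries 2: dynamics at infinity}
\label{sec-pre2}

The setting is that of \cite{MatNH}.
Fix a nonzero vector $\alpha\in\mathbb{Z}_{\ge0}^n$ and $k>0$.
Put $I_\alpha=\{i\mid\alpha_i>0\}$ and $\Lambda_\alpha={\rm diag}(\alpha_1,\dots,\alpha_n)$.
Let $U\subset\R^n$ be the set of points whose components outside $I_\alpha$ lie in a given open set $\tilde U$.
Let $c$ be the least common multiple of the positive $\alpha_i$, and define
\[
\beta_i=c/\alpha_i\quad(i\in I_\alpha),\qquad p(\by)=\Big(\sum_{i\in I_\alpha}y_i^{2\beta_i}\Big)^{1/2c}.
\]
We consider
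\begin{equation}
\label{ode}
\by'=f(\by),\qquad 0\le t<\tm,
\end{equation}
where $f:U\to\R^n$ is locally Lipschitz and {\em asymptotically quasi-homogeneous of type $\alpha$ and order $k+1$}.
This means that $R^{-k}R^{-\Lambda_\alpha}f(R^{\Lambda_\alpha}\bx)\to f_{\alpha,k}(\bx)$ as $R\to\infty$, locally uniformly on $U\cap\{p>0\}$.
We assume that the principal part $f_{\alpha,k}$ is locally Lipschitz on that set.

\begin{dfn}[Quasi-parabolic embedding, \cite{MT2020,MatNH}]\rm
Let $s(\bx)=1-p(\bx)^{2c}$.
The map $\bx\mapsto\by=s(\bx)^{-\Lambda_\alpha}\bx$ is a diffeomorphism from $\cD=\{\bx\in U\mid s>0\}$ onto $U$.
The set $\cE=\{\bx\in U\mid s=0\}$ is the {\em horizon}.
\end{dfn}

Put $q=1-\frac{2c-1}{2c}s\in[\frac1{2c},1]$ and $\tilde f(\bx)=s^ks^{\Lambda_\alpha}f(s^{-\Lambda_\alpha}\bx)$.
The map $\tilde f$ extends continuously to $\cD\cup\cE$, with $\tilde f=f_{\alpha,k}$ on $\cE$.
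In the time $\tau$ given by $dt=qs^kd\tau$, equation (\ref{ode}) becomes
\begin{equation}
\label{g}
\dot\bx=g(\bx)=q\tilde f-G\Lambda_\alpha\bx,\qquad G(\bx)=\sum_{j\in I_\alpha}\frac{x_j^{2\beta_j-1}}{\alpha_j}\tilde f_j(\bx).
\end{equation}
Since $\dot s=-2c\,G\,(q-p^{2c})$ and $q-p^{2c}=s/2c$, we have the exact identity (cf. \cite{asym2})
\begin{equation}
\label{sdot}
\dot s=-Gs .
\end{equation}
Hence no trajectory passes between $\cD$ and $\cE$.
On each of these sets $g$ is locally Lipschitz, so trajectories are unique and $g$ generates a continuous local flow $\varphi^\tau$ on $\cD\cup\cE$.
Its restriction to $\cE$, the {\em horizon flow}, depends only on $f_{\alpha,k}$.
We say that $\tilde f$ is $C^r$ if it is $C^r$ up to $\cE$.
This holds for all $r$ when $f$ is polynomial and $k$ is an integer.

\begin{dfn}[Divergent solutions]\rm
A solution is {\em divergent} if $p(\by(t))\to\infty$ as $t\to\tm\le\infty$, and its components outside $I_\alpha$, if any, stay in a compact subset of $\tilde U$.
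It is a {\em type-I blow-up} if moreover $\tm<\infty$ and $p(\by(t))\asymp(\tm-t)^{-1/k}$ as $t\to\tm$.
\end{dfn}

For a divergent solution, the trajectory $\bx(\tau)$ has compact closure $Y$ in $\cD\cup\cE$.
By (\ref{sdot}) it is defined for all $\tau\ge0$.
Its $\omega$-limit set $\Omega$ lies in $\cE$, and $p(\by)=p(\bx)/s\sim1/s$.
Define
\begin{equation}
\label{Z}
m(\bx,\tau)=\exp\Big(-\int_0^\tau G(\varphi^{\tau'}\bx)\,d\tau'\Big),\qquad
Z(\bx)=\int_0^\infty q(\varphi^\tau\bx)\,m(\bx,\tau)^k\,d\tau\in(0,\infty].
\end{equation}
Then $s(\varphi^\tau\bx)=m(\bx,\tau)s(\bx)$, and therefore
\begin{equation}
\label{remaining}
\tm-t(\tau)=s(\bx(\tau))^k\,Z(\bx(\tau)).
\end{equation}

\section{Type-I blow-up}
\label{sec-typeI}

\subsection{The general criterion}

For a divergent solution put $\phi(\tau)=-\ln s(\bx(\tau))$ and
\[
\underline\lambda=\liminf_{\tau\to\infty}\frac{\phi(\tau)}\tau,\qquad
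\overline\lambda=\limsup_{\tau\to\infty}\frac{\phi(\tau)}\tau,\qquad
\lambda_0=\max\{0,-\lambda_-(\Omega)\}.
\]
These numbers are finite because $\dot\phi=G$.
Hypothesis (E) says that $\underline\lambda=\overline\lambda>0$.
Hypothesis (S) says that, for some trajectory $\bx_\gamma(\tau)$ on $\cE$ and some $\lambda>0$,
\begin{equation}
\label{shadow}
\|\bx(\tau)-\bx_\gamma(\tau)\|\le Ce^{-\lambda\tau}\qquad(\tau\ge0).
\end{equation}
Since $s$ is smooth and vanishes on $\cE$, (\ref{shadow}) implies $\underline\lambda\ge\lambda$.

\begin{thm}[Rates of divergent solutions]
\label{thm-general}
Let $\by(t)$ be a divergent solution of (\ref{ode}), with limit set $\Omega\subset\cE$.
\begin{enumerate}
\item There is a positive Lipschitz function $h$ on $[0,\tm)$ with $p(\by(t))^{-k}\sim h(t)$.
If $\tm<\infty$, then $p(\by(t))\ge c_1(\tm-t)^{-1/k}$ near $\tm$.
\item The solution is a type-I blow-up if and only if $\lambda_-(\Omega)>0$.
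In that case $Z$ is finite and continuous on $Y$, and
\begin{equation}
\label{profile}
(\tm-t)^{\Lambda_\alpha/k}\,\by(t)=Z(\bx(\tau))^{\Lambda_\alpha/k}\,\bx(\tau).
\end{equation}
\item If $\underline\lambda>0$, then $\tm<\infty$ and
\begin{equation}
\label{exponent}
1\le\liminf_{t\to\tm}\frac{k\ln p(\by(t))}{-\ln(\tm-t)}\le\limsup_{t\to\tm}\frac{k\ln p(\by(t))}{-\ln(\tm-t)}
\le\frac{\overline\lambda\,(\underline\lambda+\lambda_0)}{\underline\lambda\,(\overline\lambda+\lambda_0)} .
\end{equation}
In particular, $p(\by(t))=(\tm-t)^{-1/k+o(1)}$ if in addition $\underline\lambda=\overline\lambda$ or $\lambda_-(\Omega)\ge0$.
\item Suppose that (\ref{shadow}) holds and that $G$ is H\"older continuous near $\Omega$.
Then $Z_\gamma(\tau):=Z(\bx_\gamma(\tau))$ is finite and, as $\tau\to\infty$,
\[
p(\by(t))\sim\Big(\frac{Z_\gamma(\tau)}{\tm-t}\Big)^{1/k},\qquad
y_i(t)=\Big(\frac{Z_\gamma(\tau)}{\tm-t}\Big)^{\alpha_i/k}\big(x_{\gamma,i}(\tau)+o(1)\big).
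\]
The two times are related by $\tm-t\sim A\int_\tau^\infty m(\bx_\gamma(0),\tau')^k\,d\tau'$, for some $A>0$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Take $h=s^k$.
By (\ref{sdot}), $dh/dt=-kG/q$, which is bounded on $Y$.
If $\tm<\infty$, then $h(t)\to0$ gives $h(t)\le C(\tm-t)$.

(2) Suppose that $\lambda_-(\Omega)>0$.
By Lemma \ref{lem-unif}, $m(\bx,\tau)\le Ce^{-\lambda_-(\Omega)\tau/2}$ for all $\bx\in Y$.
So the integral defining $Z$ converges uniformly, and $Z$ is continuous and positive on the compact set $Y$.
Now (\ref{remaining}) gives $\tm<\infty$ and $\tm-t\asymp s^k$.
Together with $\by=s^{-\Lambda_\alpha}\bx$ it also gives (\ref{profile}).

Conversely, suppose that the solution is a type-I blow-up.
By (\ref{remaining}), $Z(\bx(\tau))=(\tm-t)s^{-k}$ lies between two positive constants, and
\[
\frac{d}{d\tau}\ln Z(\bx(\tau))=kG-\frac qZ .
\]
Hence $k\int_\tau^{\tau+L}G\,d\tau'\ge c_1L-C$ for all $\tau,L\ge0$.
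Given $\xi\in\Omega$, let $\tau\to\infty$ along a sequence for which $\bx(\tau)\to\xi$.
We obtain $k\int_0^LG(\varphi^{\tau'}\xi)\,d\tau'\ge c_1L-C$.
Integrate this against an invariant probability measure $\mu$ on $\Omega$, divide by $L$ and let $L\to\infty$.
The result is $k\int G\,d\mu\ge c_1$, so $\lambda_-(\Omega)>0$.

(3) Fix $\vartheta$ with $\lambda_0/(\lambda_0+\underline\lambda)<\vartheta<1$, and $\epsilon>0$ so small that $\delta=\vartheta\underline\lambda-(1-\vartheta)\lambda_0-\epsilon>0$.
By the definition of $\underline\lambda$ and Lemma \ref{lem-unif}, for $\tau'\ge\tau\ge0$,
\[
\phi(\tau')\ge(\underline\lambda-\epsilon)\tau'-C,\qquad
\phi(\tau')\ge\phi(\tau)-(\lambda_0+\epsilon)(\tau'-\tau)-C .
\]
Averaging these with weights $\vartheta$ and $1-\vartheta$ gives
\[
\phi(\tau')\ge\vartheta(\underline\lambda-\epsilon)\tau+(1-\vartheta)\phi(\tau)+\delta(\tau'-\tau)-C .
\]
Since $\tm-t\le\int_\tau^\infty e^{-k\phi}d\tau'$, we conclude that $\tm<\infty$ and
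\[
-\tfrac1k\ln(\tm-t)\ge\vartheta(\underline\lambda-\epsilon)\tau+(1-\vartheta)\phi(\tau)-C .
\]
Divide by $\phi(\tau)\sim\ln p(\by)$ and use $\liminf\tau/\phi=1/\overline\lambda$.
Letting $\epsilon\to0$ and then $\vartheta\to\lambda_0/(\lambda_0+\underline\lambda)$ yields the last inequality of (\ref{exponent}).
The first follows from (1).

(4) By (3), $\tm<\infty$, so $Z(\bx(\tau))$ is finite.
By H\"older continuity, $G(\bx(\tau))-G(\bx_\gamma(\tau))$ is integrable on $[0,\infty)$.
Also $q(\bx(\tau))\to1$, while $q=1$ on $\cE$.
So the ratio of the integrands defining $Z(\bx(\tau))$ and $Z_\gamma(\tau)$ tends to $1$ as $\tau\to\infty$, uniformly in the variable of integration.
Therefore $Z_\gamma(\tau)$ is finite and $Z(\bx(\tau))\sim Z_\gamma(\tau)$.
The formulas for $p(\by)$ and $y_i$ now follow from (\ref{remaining}).
The same integrability shows that $s(\bx(\tau))/m(\bx_\gamma(0),\tau)$ has a positive limit, which gives the last statement.
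\end{proof}

\begin{rem}\rm
Part (3) recovers the rate in \cite[Theorem 4.1]{MatNH} without (S) and without differentiability of $g$.
Part (4) shows that the factor $C_0$ of that theorem is $Z_\gamma^{1/k}$, and needs no assumption like (E).
Part (2) says exactly when this factor is bounded.
\end{rem}

\subsection{Normally hyperbolic sets}

\begin{cor}[Normal hyperbolicity implies type I]
\label{cor-NH}
Let $\tilde f$ be $C^1$ and let $K\subset\cE$ be compact and invariant.
Suppose that there is a continuous $D\varphi^\tau$-invariant splitting $T_K\R^n=E^c\oplus E^s\oplus E^u$ with $E^c\subset T\cE$ and
\[
\|D\varphi^\tau|_{E^s}\|\le Ce^{-a\tau},\qquad\|D\varphi^{-\tau}|_{E^u}\|\le Ce^{-a\tau}\qquad(\tau\ge0)
\]
for some $a>0$.
Then every solution of (\ref{ode}) with ${\rm dist}(\bx(\tau),K)\to0$ is a type-I blow-up.
In particular this holds for every compact NHIM $K\subset\cE$ of $g$, with $E^c=TK$.
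\end{cor}

\begin{proof}
Such a solution is divergent and $\Omega\subset K$.
Differentiating $s\circ\varphi^\tau=ms$ at $\xi\in K$ gives $ds\circ D\varphi^\tau=m(\xi,\tau)\,ds$.
Let $\ell^s(\xi)$ and $\ell^u(\xi)$ be the norms of $ds$ on $E^s_\xi$ and on $E^u_\xi$.
They are continuous.
They do not vanish simultaneously, because $ds\ne0$ on $\cE$ and $ds$ annihilates $E^c$.
For $\tau\ge0$,
\begin{equation}
\label{ell}
m(\xi,\tau)\,\ell^s(\xi)\le Ce^{-a\tau}\ell^s(\varphi^\tau\xi),\qquad
\ell^u(\varphi^\tau\xi)\le Ce^{-a\tau}m(\xi,\tau)\,\ell^u(\xi).
\end{equation}
The sets $A=\Omega\cap\{\ell^u=0\}$ and $A'=\Omega\cap\{\ell^s=0\}$ are compact, invariant and disjoint.
By (\ref{ell}), $m\le Ce^{-a\tau}$ on $A$ and $m\ge c_1e^{a\tau}$ on $A'$.

If $\Omega=A'$, then $\lambda_+(\Omega)\le-a$, and Lemma \ref{lem-unif} contradicts $s(\bx(\tau))\to0$.
So $\ell^s>0$ somewhere on $\Omega$.
Combining the two inequalities (\ref{ell}) gives $\ell^u(\varphi^\tau\xi)\,\ell^s(\xi)\le Ce^{-2a\tau}$.
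Hence $A$ is nonempty and uniformly attracts a neighborhood of itself in $\Omega$.
The $\omega$-limit set of a precompact orbit is internally chain transitive, so the flow on it has no nonempty proper attractor \cite[Section 5]{Ben}.
Thus $\Omega=A$ and $\lambda_-(\Omega)\ge a$.
Apply Theorem \ref{thm-general}(2).
\end{proof}

\subsection{Nonautonomous systems}

For $\by'=f(t,\by)$, add the equation $t'=1$ and give $t$ the weight $0$, as in \cite[Section 5]{MatNH}.
Assume that the extended system satisfies the hypotheses of Section \ref{sec-pre2}.
The new component of $\tilde f$ is $s^k$, which vanishes on $\cE$.
Along a blow-up solution $t$ stays in a compact interval, and $\Omega$ lies in the slice $\{t=\tm\}$.
Hence Theorem \ref{thm-general} applies, with $\lambda_-(\Omega)$ computed from the frozen principal part $f_{\alpha,k}(\tm,\cdot)$.
Corollary \ref{cor-NH} allows $K$ to have boundary, so it covers the normally hyperbolic families over compact time intervals considered in \cite{MatNH,MatNA}.
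The non-resonance condition imposed there is therefore not needed for the type-I rate.

\section{Blow-up with prescribed rates}
\label{sec-all}

From now on hyperbolicity refers to the horizon flow only.
Nothing is assumed to be hyperbolic in the direction transverse to $\cE$.

\begin{ass}
\label{ass}
The map $\tilde f$ is $C^1$, and the horizon flow has hyperbolic periodic orbits $\gamma_+,\gamma_-$ such that
\begin{itemize}
\item $W^u(\gamma_+)$ has a transverse intersection with $W^s(\gamma_-)$ in $\cE$, and so does $W^u(\gamma_-)$ with $W^s(\gamma_+)$;
\item $\int_{\gamma_+}G\,d\tau>0>\int_{\gamma_-}G\,d\tau$.
\end{itemize}
\end{ass}

The two conditions involve only $f_{\alpha,k}$, and they persist under $C^1$-small perturbations of it.
They hold whenever the horizon flow has a basic set $K$ with $\lambda_-(K)<0<\lambda_+(K)$.
Indeed, periodic measures are dense among the invariant measures of $K$ \cite{Sig}, and all periodic orbits in $K$ are homoclinically related.

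\begin{thm}[Classification of rates]
\label{thm-all}
Suppose that Assumption \ref{ass} holds.
Let $0<T\le\infty$, and let $\rho:[0,T)\to(0,\infty)$ satisfy $\rho(t)\to\infty$ as $t\to T$.
The following are equivalent.
\begin{enumerate}
\item There is a divergent solution of (\ref{ode}) with $\tm=T$ and $p(\by(t))\asymp\rho(t)$ as $t\to T$.
\item There is a positive Lipschitz function $h$ on $[0,T)$ with $\rho(t)^{-k}\asymp h(t)$ as $t\to T$.
\end{enumerate}
\end{thm}

For instance, one and the same equation has solutions with the rates
\[
(T-t)^{-\nu}\ \ (\text{any }\nu\ge1/k),\qquad(T-t)^{-1/k}\ln|\ln(T-t)|,\qquad\exp\exp\frac1{T-t}.
\]
It also has global solutions growing like $\ln\ln t$ and like $\exp\exp t$.
By Theorem \ref{thm-general}(1), it realizes every rate that occurs for any system of order $k+1$.

The proof uses the following description of the flow near the heteroclinic cycle, which is proved in Appendix \ref{sec-app}.
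Products of normed spaces carry the maximum norm.

\begin{lem}[Transition maps]
\label{lem-trans}
Under Assumption \ref{ass} there are closed unit balls $B^u,B^s$ of finite-dimensional normed spaces, embeddings $\iota_\pm:B^u\times B^s\to\cE$, constants $s_0>0$ and $M\ge1$, and for each pair $a,b\in\{+,-\}$ maps
\[
(F,H,\Gamma,\Theta)=(F,H,\Gamma,\Theta)_{ab}:\ B^u\times B^s\times[0,s_0]\to B^u\times B^s\times\R\times\R
\]
of the variables $(\bar v,z,s)$, with the following properties.
Write $[v,z,s]_a=(1-s)^{\Lambda_\alpha/2c}\iota_a(v,z)$ for the point over $\iota_a(v,z)$ at level $s$.
\begin{enumerate}
\item The trajectory starting at $[F,z,s]_a$ reaches $[\bar v,H,se^{-\Gamma}]_b$ within $\tau$-time $M$, staying in a fixed compact set.
Meanwhile $t$ increases by $s^k\Theta$.
\item $F$ and $H$ are $\frac18$-Lipschitz in $(\bar v,z)$, and all four maps are $M$-Lipschitz in $(\bar v,z,s)$.
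Also $|\Gamma|\le M$ and $M^{-1}\le\Theta\le M$.
\item $\Gamma_{++}\ge1$ and $\Gamma_{--}\le-1$.
\end{enumerate}
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm-all}]
The implication (1)$\Rightarrow$(2) is Theorem \ref{thm-general}(1).
Assume (2).
Then $h(t)\to0$ as $t\to T$, so $h$ is bounded.
If $T<\infty$, extend $h$ by zero.
We shall keep the quantity
\[
D=k\ln s-\ln h(t)
\]
bounded, by following $\gamma_+$ to lower it and $\gamma_-$ to raise it.
Since the itinerary must be chosen before the initial point is known, we follow a whole disk of solutions at a time.

\medskip\noindent{\em Step 1: constants.}
Put
\[
L=2M,\quad J_0=2kL+1,\quad J_1=kM+1,\quad R=J_0+2J_1,\quad L'=8Me^R(kL+1).
\]
Choose $\epsilon>0$ so small that, with $s_\epsilon=(e^R\epsilon)^{1/k}$,
\begin{equation}
\label{eps}
s_\epsilon\le s_0,\qquad MLs_\epsilon\le\tfrac18,\qquad2\epsilon L'\le1,\qquad\epsilon Me^R\le\tfrac14\min\{k,1\}.
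\end{equation}
After multiplying $h$ by a constant, we may assume that $h\le\epsilon$ and $\Lip h\le\epsilon$.

\medskip\noindent{\em Step 2: disks.}
Consider maps $z:B^u\to B^s$, $w:B^u\to\R$ and $t:B^u\to[0,T)$.
They describe the family of solutions located at $[v,z(v),s(v)]_a$ at time $t(v)$, where $s=e^w$.
Put $h_*=\min_vh(t(v))$ and $D=kw-\ln h(t)$.
We call the family a {\em disk in state $a$} if
\begin{gather}
\label{disk1}
\Lip z\le1,\qquad\Lip w\le L,\qquad\Lip t\le L'h_*,\\
\label{disk2}
-(J_0+J_1)\le aD\le R .
\end{gather}
On a disk, the oscillation of $h(t)$ is at most $2\epsilon L'h_*\le h_*$.
So $h(t)\le2h_*$, and the oscillation of $D$ is at most $2kL+\ln2\le J_0$.
Since $s^k=e^Dh(t)$ and $|D|\le R$,
\begin{equation}
\label{sbounds}
s\le s_\epsilon,\qquad\Lip s\le Ls_\epsilon,\qquad s^k\le2e^Rh_*,\qquad\Lip(s^k)\le2kLe^Rh_* .
\end{equation}

\medskip\noindent{\em Step 3: the next disk.}
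Given a disk in state $a$, let $b=-a$ if $aD<0$ on the whole disk, and $b=a$ otherwise.
We use the maps of Lemma \ref{lem-trans} for the pair $(a,b)$.
For $\bar v\in B^u$, the map $v\mapsto F(\bar v,z(v),s(v))$ sends $B^u$ to itself and has Lipschitz constant at most $\frac18+MLs_\epsilon\le\frac14$.
Let $\chi(\bar v)$ be its fixed point.
Then $\Lip\chi\le\frac18+\frac14\Lip\chi$, so $\Lip\chi\le\frac16$.

Evaluate $z,w,s,t$ at $\chi(\bar v)$, and evaluate $H,\Gamma,\Theta$ at $(\bar v,z,s)$, which is a $1$-Lipschitz function of $\bar v$.
Define
\[
\bar z=H,\qquad\bar w=w-\Gamma,\qquad\bar t=t+s^k\Theta .
\]
By Lemma \ref{lem-trans}(1), the solution with parameter $\chi(\bar v)$ is at $[\bar v,\bar z,e^{\bar w}]_b$ at time $\bar t$.
We claim that $(\bar z,\bar w,\bar t)$ is a disk in state $b$.

We have $0<\bar t-t\le Me^Rh(t)$.
By (\ref{eps}), $|h(t')/h(t)-1|\le\frac14\min\{k,1\}$ for $t\le t'\le\bar t$, and so
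\begin{equation}
\label{hslow}
|\ln h(t')-\ln h(t)|\le\tfrac13\min\{k,1\}\qquad(t\le t'\le\bar t).
\end{equation}
In particular $h(\bar t)>0$, so $\bar t<T$.
Also $\bar h_*:=\min h(\bar t)\ge h_*/2$.
From (\ref{disk1}) and (\ref{sbounds}),
\begin{gather*}
\Lip\bar z\le\tfrac18+\tfrac16MLs_\epsilon\le1,\qquad\Lip\bar w\le\tfrac16L+M\le L,\\
\Lip\bar t\le\tfrac16L'h_*+\tfrac13kLMe^Rh_*+2Me^Rh_*\le\big(\tfrac16+\tfrac14\big)L'h_*\le L'\bar h_* .
\end{gather*}
This proves (\ref{disk1}) for the new family.

Next, $\bar D-D=-k\Gamma-(\ln h(\bar t)-\ln h(t))$.
By (\ref{hslow}), $|\bar D-D|\le J_1$.
If $b=a$, then also $a(\bar D-D)\le-k+k/3<0$ by Lemma \ref{lem-trans}(3).
There are two cases.
\begin{itemize}
\item If $b=-a$, then $0<bD\le J_0+J_1$ on the old disk.
Hence $-J_1\le b\bar D\le J_0+2J_1=R$.
\item If $b=a$, then $aD\ge0$ at some point, so $-J_0\le aD\le R$ on the old disk.
Hence $-(J_0+J_1)\le a\bar D\le R$.
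\end{itemize}
This proves (\ref{disk2}), and with it the claim.

\medskip\noindent{\em Step 4: the solution.}
Start from the disk $z\equiv0$, $t\equiv0$, $kw\equiv\ln h(0)$ in state $+$.
Step 3 produces an infinite sequence of disks and contractions $\chi_0,\chi_1,\dots$.
The points $v_j=\lim_{N\to\infty}\chi_j\circ\cdots\circ\chi_N(0)$ satisfy $v_j=\chi_j(v_{j+1})$.
So the solution with parameter $v_0$ in the first disk passes through the point with parameter $v_j$ in the $j$-th disk, at some time $t_j<T$.
At these times $|D|\le R$.

Since $t_{j+1}-t_j\ge M^{-1}e^{-R}h(t_j)$ and $h$ is continuous and positive on $[0,T)$, we have $t_j\to T$.
On each interval $[t_j,t_{j+1}]$, the change of $\ln s$ is uniformly bounded by (\ref{sdot}) and Lemma \ref{lem-trans}(1), and that of $\ln h$ by (\ref{hslow}).
Thus $s^k\asymp h(t)$ on $[0,T)$.
The trajectory stays in a compact set, so the solution is divergent, $\tm=T$, and $p(\by(t))\sim1/s\asymp\rho(t)$.
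\end{proof}

\section{Typical blow-up on hyperbolic sets}
\label{sec-typical}

We now determine which rate is seen from a typical trajectory of a hyperbolic set at infinity.

\begin{thm}[Logarithmic intermittency]
\label{thm-typical}
Let $\tilde f$ be $C^2$, let $K$ be a basic set of the horizon flow, and let $\mu$ be the equilibrium state of a H\"older function $\psi$ on $K$.
Suppose that
\[
\lambda_-(K)<0<\int G\,d\mu .
\]
Then the equation $P(\psi-\theta G)=P(\psi)$ has a unique positive root $\theta_*$, and there is a set $K_0\subset K$ of full $\mu$-measure with the following properties.
\begin{enumerate}
\item For each $\xi\in K_0$, some solution of (\ref{ode}) satisfies (\ref{shadow}) with $\bx_\gamma(\tau)=\varphi^\tau\xi$.
\item Every such solution blows up and has $\underline\lambda=\overline\lambda=\int G\,d\mu$.
The normalized size $\mathcal{N}(t)=(\tm-t)^{1/k}p(\by(t))$ satisfies
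\begin{equation}
\label{loglaw}
0<\liminf_{t\to\tm}\mathcal{N}(t)<\infty,\qquad
\limsup_{t\to\tm}\frac{\ln\mathcal{N}(t)}{\ln|\ln(\tm-t)|}=\frac1{\theta_*}.
\end{equation}
In particular the blow-up is of type II.
\item If $K$ is an attractor of the horizon flow and $\mu$ is its SRB measure, then the initial points of these solutions contain a set of positive Lebesgue measure in $\R^n$.
\end{enumerate}
\end{thm}

\begin{proof}
The hypothesis excludes that $K$ is a single periodic orbit.
Normalize $P(\psi)=0$ and use Proposition \ref{prop-symb}.
Let $\nu$ be the Gibbs measure of $\hat\psi$, and put $Q(\theta)=P_\sigma(\hat\psi-\theta\hat G)$.
Then $Q(\theta)$ has the same sign as $P(\psi-\theta G)$.
The function $Q$ is convex, $Q(0)=0$, and $Q'(0)=-\int\hat G\,d\nu<0$.
For large $\theta$ the variational principle gives $P(\psi-\theta G)\ge\min\psi-\theta\lambda_-(K)>0$.
Hence $Q$ has a unique positive zero $\theta_*$, and $Q<0$ on $(0,\theta_*)$.
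If $\nu_*$ is the Gibbs measure of $\hat\psi-\theta_*\hat G$, then
\[
b:=Q'(\theta_*)=-\int\hat G\,d\nu_*>0 .
\]

\medskip\noindent{\em Step 1: reduction of (2) to the shift.}
By Birkhoff's theorem and (\ref{shadow}), for almost every $\xi$ all shadowing solutions have $\underline\lambda=\overline\lambda=\int G\,d\mu$.
Theorem \ref{thm-general}(3),(4) then give $\tm<\infty$, $|\ln(\tm-t)|\asymp\tau$ and $\mathcal{N}(t)^k\sim Z(\varphi^\tau\xi)$.
Put
\[
W(\omega)=\sum_{j\ge0}e^{-kS_j\hat G(\omega)}\ \ge1 .
\]
Since $G$, $r$ and $1/r$ are bounded, $Z(\varphi^\tau\pi\omega)\asymp W(\sigma^j\omega)$ when $S_jr(\omega)\le\tau<S_{j+1}r(\omega)$.
In this range $\tau\asymp j$.
The function $W$ is finite almost everywhere by Birkhoff's theorem, so Poincar\'e recurrence gives the first part of (\ref{loglaw}).
It remains to show that
\begin{equation}
\label{Wlaw}
\limsup_{j\to\infty}\frac{\ln W(\sigma^j\omega)}{\ln j}=\frac k{\theta_*}\qquad\text{for $\nu$-almost every }\omega .
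\end{equation}

\medskip\noindent{\em Step 2: the upper bound.}
Let $0<\theta<\theta_*$.
Summing the Gibbs estimate over $j$-cylinders gives $\int e^{-\theta S_j\hat G}d\nu\le Ce^{jQ(\theta)}$, with $Q(\theta)<0$.
Hence $\int W^{\theta/k}d\nu<\infty$, by Minkowski's inequality if $\theta\ge k$, and by subadditivity of $x\mapsto x^{\theta/k}$ if $\theta<k$.
Therefore $\sum_j\nu(W^{\theta/k}\circ\sigma^j>j)<\infty$.
By the Borel--Cantelli lemma, almost surely $W(\sigma^j\omega)\le j^{k/\theta}$ for all large $j$.
Let $\theta\to\theta_*$.

\medskip\noindent{\em Step 3: the lower bound.}
Fix $0<\epsilon<b$.
Let $A_j$ be the union of the $j$-cylinders which contain a point with $|S_j\hat G+bj|\le\epsilon j$.
By Birkhoff's theorem, $\nu_*(A_j)\to1$.
Both $\hat\psi$ and $\hat\psi-\theta_*\hat G$ have zero pressure, so $\nu(I)\asymp\nu_*(I)e^{\theta_*S_j\hat G}$ on $j$-cylinders $I$.
Thus, for large $j$,
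\[
\nu(A_j)\ge c_1e^{-\theta_*(b+\epsilon)j},\qquad W\ge c_1e^{k(b-\epsilon)j}\ \text{ on }A_j .
\]
Let $N_j=\lceil e^{\theta_*(b+2\epsilon)j}\rceil$.
Repeated use of (\ref{quasi-ind}) gives
\[
\nu\big(\sigma^{i(j+l)}\omega\notin A_j\text{ for all }0\le i<N_j\big)\le(1-c_0\nu(A_j))^{N_j}\le\exp(-c_0c_1e^{\theta_*\epsilon j}),
\]
which is summable in $j$.
So almost surely, for all large $j$, there is $i_j\le(j+l)N_j$ with $W(\sigma^{i_j}\omega)\ge c_1e^{k(b-\epsilon)j}$.
Since $W$ is finite along the orbit of $\omega$, we have $i_j\to\infty$.
The upper limit in (\ref{Wlaw}) is therefore at least $k(b-\epsilon)/(\theta_*(b+2\epsilon))$.
Letting $\epsilon\to0$ proves (\ref{Wlaw}), and hence (2).

\medskip\noindent{\em Step 4: proof of (1).}
Extend $g$ from a neighborhood of $K$ in $\cD\cup\cE$ to a compactly supported $C^2$ field on $\R^n$.
Let $E^-(\xi)$ be the sum of the Oseledets spaces of $\mu$ with negative exponents.
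By the stable manifold theorem \cite{Rue,BP}, almost every $\xi$ lies on a $C^1$ disk $V(\xi)$, tangent to $E^-(\xi)$, whose points stay near the orbit of $\xi$ and approach it exponentially.

The bundle $T\cE$ is invariant, and the cocycle induced on the quotient line bundle is $m(\xi,\tau)$.
Its exponent is $-\int G\,d\mu<0$.
So $E^-(\xi)$ has dimension one more than the stable bundle of $K$ in $\cE$, and its intersection with $T\cE$ is that bundle.
Thus $V(\xi)$ is transverse to $\cE$ and contains points of $\cD$.
This proves (1), where $K_0$ is a full measure set on which the conclusions of Steps 1--4 hold.

\medskip\noindent{\em Step 5: proof of (3).}
We follow the argument of Pugh and Shub \cite{PS}.
On a Pesin set the disks $V(\xi)$ have uniform size and vary continuously, and their holonomy between nearby transversals is absolutely continuous \cite{BP,PS}.
Since $\mu$ is an SRB measure, some compact subset $K_1\subset K_0$ of a Pesin set meets a weak unstable disk $\Delta\subset\cE$ in a set of positive volume in $\Delta$.
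Let $\xi_0$ be a density point of this intersection, and shrink $\Delta$ around $\xi_0$.
By Step 4, $T_{\xi_0}\Delta$ is complementary to $E^-(\xi_0)$.

In a chart having $s$ as a coordinate, translate $\Delta$ by small vectors $e\in E^-(\xi_0)$ with $ds(e)>0$.
The translates are transversals which foliate an open subset of $\cD$.
By absolute continuity, each of them meets $\bigcup_{\xi\in K_1}V(\xi)$ in a set of positive volume.
Fubini's theorem completes the proof.
\end{proof}

\section{Examples}
\label{sec-ex}

\subsection{Placing a polynomial flow on the horizon}
\label{sec-place}

Let $X$ be a polynomial vector field on $\R^{n-1}$ of degree at most $d\ge2$, and let $A$ be a polynomial of degree at most $d-1$.
For $\by=(y_0,{\bf u})$ and $\zeta={\bf u}/y_0$, consider
\begin{equation}
\label{homog}
y_0'=y_0^dA(\zeta),\qquad{\bf u}'=y_0^d\big(X(\zeta)+A(\zeta)\zeta\big).
\end{equation}
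This is a homogeneous polynomial system with $\alpha=(1,\dots,1)$, $k=d-1$ and $p(\by)=\|\by\|$.
On $\{y_0>0\}$, in the time $d\eta=y_0^{d-1}dt$, it reads
\[
\frac{d\zeta}{d\eta}=X(\zeta),\qquad\frac{d}{d\eta}\ln y_0=A(\zeta).
\]
So the horizon flow on this hemisphere is a smooth time change of the flow of $X$.
Since $\ln\|\by\|=\ln y_0+\frac12\ln(1+\|\zeta\|^2)$, on the horizon we have $G\,d\tau=A\,d\eta+\frac12d\ln(1+\|\zeta\|^2)$.
Hence the means of $G$ and $A$ have the same sign for corresponding compactly supported invariant measures.

\subsection{Quadratic systems with every blow-up rate}
\label{sec-quad}

Let $\ell=y_1-\delta y_0$, and consider the following system in $\R^6$:
\begin{equation}
\label{quad}
\begin{aligned}
y_0'&=\ell y_0, & y_3'&=\ell y_3+(y_0-y_5)y_3-y_0y_4,\\
y_1'&=\ell y_1+y_0y_2, & y_4'&=\ell y_4+(y_0-y_5)y_4+y_0y_3,\\
y_2'&=\ell y_2+y_0y_1-y_1^2+\varepsilon y_0y_3,\qquad & y_5'&=\ell y_5+y_3^2+y_4^2-y_0y_5 .
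\end{aligned}
\end{equation}

\begin{thm}
For every small $\varepsilon>0$ there is an interval of $\delta$ for which (\ref{quad}) satisfies Assumption \ref{ass}.
Consequently Theorem \ref{thm-all} holds, with $k=1$, for every polynomial system of degree two on $\R^6$ whose quadratic part is close enough to (\ref{quad}).
\end{thm}

\begin{proof}
The system has the form (\ref{homog}) with $A=\zeta_1-\delta$.
The equations for $(\zeta_3,\zeta_4,\zeta_5)$ are closed and have the periodic solution $(\cos\eta,\sin\eta,1)$.
It is hyperbolic and attracting.
Indeed, $\varrho=\zeta_3^2+\zeta_4^2$ satisfies $\dot\varrho=2(1-\zeta_5)\varrho$, $\dot\zeta_5=\varrho-\zeta_5$, and the linearization at $(1,1)$ has trace $-1$ and determinant $2$.
Over this cycle the other two equations are
\begin{equation}
\label{forced}
\ddot\zeta_1=\zeta_1-\zeta_1^2+\varepsilon\cos\eta .
\end{equation}
As the cycle is attracting, hyperbolic periodic orbits and transverse connections of (\ref{forced}) are also hyperbolic and transverse for $X$.

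For $\varepsilon=0$, the saddle at the origin has the homoclinic solution $\zeta_h=\frac32\operatorname{sech}^2(\eta/2)$.
The Melnikov function
\[
\int_{\R}\dot\zeta_h(\eta)\cos(\eta+\eta_0)\,d\eta=\frac{6\pi}{\sinh\pi}\sin\eta_0
\]
has simple zeros.
By Melnikov's theorem \cite[Section 4.5]{GH}, for small $\varepsilon>0$ there are a hyperbolic $2\pi$-periodic solution $\zeta_-=O(\varepsilon)$ and a transverse homoclinic solution $\zeta_\varepsilon$ to it.
As $\varepsilon\to0$, the difference $\zeta_\varepsilon-\zeta_-$ converges to a translate of $\zeta_h$, with exponential decay in $|\eta|$ that is uniform in $\varepsilon$.
Hence $I_\varepsilon=\int_\R(\zeta_\varepsilon-\zeta_-)\,d\eta\to\int_\R\zeta_h\,d\eta=6$.
In particular $I_\varepsilon>0$ for small $\varepsilon$.

Fix such an $\varepsilon$.
By the Smale--Birkhoff theorem \cite{KH}, for each large $N$ there is a hyperbolic $2\pi N$-periodic solution $\zeta_+$ which is homoclinically related to $\zeta_-$ and makes one excursion along $\zeta_\varepsilon$.
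Over one period centered at the excursion, it is exponentially close in $N$ to $\zeta_\varepsilon$.
So the integral of $\zeta_+-\zeta_-$ over a period tends to $I_\varepsilon$ as $N\to\infty$.
For large $N$ the mean of $\zeta_+$ thus exceeds the mean of $\zeta_-$.
Any $\delta$ strictly between the two means has the required property.
\end{proof}

The same system shows that (S) alone does not determine even the exponent of the rate.
For $\vartheta\ge1$, define $h$ parametrically by
\[
\Phi(\vartheta)=\vartheta\,(2+\sin(3\ln\vartheta)),\qquad h=e^{-\Phi(\vartheta)},\qquad t=\int_1^\vartheta e^{-\Phi}\,d\vartheta' .
\]
Then $T=t(\infty)<\infty$, and $dh/dt=-\Phi'$ is bounded.
The proof of Theorem \ref{thm-all} gives a solution of (\ref{quad}) with $s\asymp h$.
Since $d\tau\asymp dt/h=d\vartheta$ and $\Phi\ge\vartheta$, the quantity $s$ decays exponentially in $\tau$.
By homogeneity, $\by/\|\by\|$ follows the horizon flow in the time $\hat\tau$ with $d\hat\tau=\|\by\|\,dt=(1+O(s))\,d\tau$.
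So $\hat\tau-\tau$ converges exponentially, and (\ref{shadow}) holds.

On the other hand, $\Phi'$ takes negative values and $\Phi(e^{2\pi/3}\vartheta)=e^{2\pi/3}\Phi(\vartheta)$.
Hence there are $\nu>1$ and $\vartheta_j<\vartheta_j'$ tending to infinity with $\Phi(\vartheta_j)=\nu\Phi(\vartheta_j')$.
At $t_j=t(\vartheta_j)$ we have $T-t_j\ge c_1e^{-\Phi(\vartheta_j')}=c_1h(t_j)^{1/\nu}$.
Therefore $\|\by(t_j)\|\ge c_1(T-t_j)^{-\nu}$, although $1/k=1$.

\subsection{Type-II blow-up with positive measure}

\begin{thm}
There is a homogeneous polynomial vector field on $\R^4$ with the following property.
After adding any polynomial terms of lower degree, the solutions satisfying (\ref{loglaw}), for some $\theta_*>0$ independent of those terms, fill a set of positive Lebesgue measure.
\end{thm}

\begin{proof}
The suspension of the Plykin attractor \cite{KH} can be realized in a solid torus in $\R^3$.
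Hyperbolic attractors persist under $C^1$-small perturbations.
By the Weierstrass theorem, some polynomial field $X$ on $\R^3$ therefore has a hyperbolic attractor which is not a periodic orbit.
Let $\gamma$ be a periodic orbit in this attractor.
The SRB measure gives no mass to $\gamma$, so there is a polynomial $A$ which is negative on $\gamma$ and has positive SRB mean.
A smooth time change preserves hyperbolic attractors, and changes the SRB measure only by the corresponding density.
By Section \ref{sec-place}, Theorem \ref{thm-typical} applies to (\ref{homog}) with $d$ large enough.
Terms of lower degree change neither the horizon flow nor $G|_\cE$.
\end{proof}

\section*{Conclusion}

Whether a divergent solution is a type-I blow-up is decided by the sign of the smallest invariant mean of $G$ on its limit set.
Normal hyperbolicity forces this sign to be positive, however many ergodic measures there are.
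On a basic set of the horizon flow where the means take both signs, every admissible rate occurs, and equilibrium states with positive mean give the law (\ref{loglaw}).

We have not classified the rates on a basic set $K$ with $\lambda_-(K)=0$ or $\lambda_+(K)=0$.
There Theorem \ref{thm-general} still applies, but the lower-order terms of $f$ may matter.
We also leave open the counterpart of Theorem \ref{thm-typical} for attractors containing equilibria, such as the Lorenz attractor.

\appendix
\section{Proof of Lemma \ref{lem-trans}}
\label{sec-app}

We use Shilnikov's cross form of a map \cite{Shi}, in which the initial unstable and final stable coordinates are expressed through the other two.
The transverse connections in both directions force $\gamma_+$ and $\gamma_-$ to have the same unstable dimension.

\medskip\noindent{\em Step 1: passages near a periodic orbit.}
Let $P_a$ be the Poincar\'e map of $\gamma_a$ on a local section in $\cE$.
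Choose $C^1$ coordinates $(v,z)$ in which the local unstable and stable manifolds are $\{z=0\}$ and $\{v=0\}$.
Choose norms adapted to the linear part.
After linear changes of coordinates we may take the same Euclidean norms for $a=+$ and $a=-$.
On a small box $B_\delta=\{|v|,|z|\le\delta\}$, the relation $(\bar v,\bar z)=P_a(v,z)$ can be written as
\[
v=F_1(\bar v,z),\qquad\bar z=H_1(\bar v,z).
\]
Here $(F_1,H_1)$ is a $C^1$ map of $B_\delta$ into itself whose derivative has norm at most some $\varrho<1$, and $F_1(0,z)=0$, $H_1(\bar v,0)=0$.
We take $\delta$ so small that $a\int G\,d\tau\ge c_2>0$ over each return.

Given $(v_N,z_0)\in B_\delta$, the equations
\[
v_j=F_1(v_{j+1},z_j),\qquad z_{j+1}=H_1(v_{j+1},z_j)\qquad(0\le j<N)
\]
are a fixed point problem for a contraction in the maximum norm.
The solution is a $C^1$ function of $(v_N,z_0)$, and $\|Dv_j\|,\|Dz_j\|\le1$.
Also $|z_j|\le\varrho^j\delta$ and $|v_j|\le\varrho^{N-j}\delta$.
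Since $\partial_{\bar v}H_1(\bar v,0)=0$, we have $\|Dz_{j+1}\|\le\varrho\|Dz_j\|+\eta_j$, where $\eta_j\to0$ does not depend on $N$.
Hence $\|Dz_N\|\to0$ uniformly as $N\to\infty$, and symmetrically $\|Dv_0\|\to0$.
So $P_a^N$ has a cross form $(v_0,z_N)=(F_a^N,H_a^N)(v_N,z_0)$ which tends to $0$ in $C^1(B_\delta)$.
This will be the transition for $b=a$.

\medskip\noindent{\em Step 2: passages between the periodic orbits.}
Let $b=-a$.
On a transverse connection from $\gamma_a$ to $\gamma_b$, choose points $(v^*,0)$ and $(0,z^*)$ in the interiors of the two boxes.
The flow defines a local diffeomorphism $\Pi:(v,z)\mapsto(v',z')$ taking the first point to the second.
Transversality means that $\partial v'/\partial v$ is invertible there.
So $\Pi$ has a $C^1$ cross form $(v,z')=\Psi(v',z)$ near $(0,0)$, with $\Psi(0,0)=(v^*,z^*)$.

To find an orbit of $P_b^N\circ\Pi\circ P_a^N$ with initial stable coordinate $z_0$ and final unstable coordinate $\bar v$, we solve
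\[
(v,z')=\Psi\big(F_b^N(\bar v,z'),\,H_a^N(v,z_0)\big).
\]
For large $N$ the right-hand side is a contraction of a small closed ball around $(v^*,z^*)$, and its derivative in $(\bar v,z_0)$ is small.
The fixed point is thus a $C^1$ function of $(\bar v,z_0)\in B_\delta$ with small derivative.
The resulting cross form $v_0=F_a^N(v,z_0)$, $\bar z=H_b^N(\bar v,z')$ again tends to $0$ in $C^1(B_\delta)$.

\medskip\noindent{\em Step 3: leaving the horizon.}
Fix $N$ so large that $Nc_2\ge2$, and that all four cross forms map $B_\delta$ into its interior with derivative of norm at most $\frac1{16}$.
Rescale the coordinates so that $\delta=1$, and let $\iota_a$ be the resulting parametrizations.
For small $s$ the sections $\{[v,z,s]_a\}$ are transverse to $g$.
So the four transitions extend to $C^1$ maps of $(v,z,s)$, with $C^1$ passage times.

At $s=0$ the derivative $\partial\bar v/\partial v$ is invertible, because a $C^1$ cross form exists.
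By the implicit function theorem and compactness, the cross forms extend to $C^1$ maps $(F,H)$ on $B^u\times B^s\times[0,s_0]$.
For small $s_0$ they take values in $B^u\times B^s$ and are $\frac18$-Lipschitz in $(\bar v,z)$.
For the passage starting at $\bx=[F,z,s]_a$, with passage time $\tau_1$, put
\[
\Gamma=\int_0^{\tau_1}G(\varphi^\tau\bx)\,d\tau,\qquad\Theta=\int_0^{\tau_1}q(\varphi^\tau\bx)\,m(\bx,\tau)^k\,d\tau>0 .
\]
Both are $C^1$ functions on a compact convex set, which gives (2) for large $M$.
Property (1) follows from (\ref{sdot}) and $dt=qs^kd\tau$.
Finally $a\Gamma_{aa}\ge Nc_2\ge2$ at $s=0$, so (3) holds after decreasing $s_0$.
\qed

\end{document}
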